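\documentclass[twoside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Convex Polyhedra That Do Not Fit on a Quadratic Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{grid realization} of a $3$-connected planar graph is a convex polytope with integer vertices and with that graph as its skeleton. Such realizations always exist, and the quantitative Steinitz problem asks how large their coordinates have to be. The best known lower bound for $n$ vertices is $\Omega(n^{3/2})$ and comes from a single large face. Ziegler raised the possibility that coordinates of size $O(n^2)$ are always enough.

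We show that they are not. We describe an explicit family of graphs, called \emph{towers}, whose grid realizations have volume $\Omega(n^6)$ and need coordinates of size $\Omega(n^{2+\delta})$, for an absolute constant $\delta>0$.
\end{abstract}

\section{Introduction}\label{se:introduction}

A \emph{realization} of a graph $G$ is a $3$-dimensional convex polytope whose vertices and edges form a graph isomorphic to $G$. It is a \emph{grid realization} if its vertices have integer coordinates. By Steinitz's theorem~\cite{steinitz}, the graphs with a realization are the $3$-connected planar graphs, and all of them have a grid realization. Let $f(n)$ be the least $L$ such that every $n$-vertex $3$-connected planar graph has a realization with vertices in $\{0,\dots,L\}^3$. Determining the growth of $f$ is known as the \emph{quantitative Steinitz problem}. When posing it, Ziegler~\cite[Problem~4.16]{ziegler} suggested that the answer to the following question might be positive; see also~\cite{ds}.

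\medskip\noindent\emph{Quadratic grid question}: Is $f(n)=O(n^2)$?

\medskip Upper bounds have received most of the attention. Onn and Sturmfels~\cite{os} gave the first one, and Richter-Gebert~\cite{rg} improved it to $2^{O(n^2)}$. Rib\'o Mor et al.~\cite{rrs} obtained a singly exponential bound, which Buchin and Schulz~\cite{bs} lowered to $O(147.7^n)$. Polynomial grids suffice for stacked polytopes~\cite{ds} and for their duals~\cite{is}. Pak and Wilson~\cite{pw} gave subexponential bounds for some other families of triangulations.

Much less is known about lower bounds. A convex lattice polygon with $n$ vertices has area $\Omega(n^3)$~\cite{az,andrews,jarnik}. Hence, a pyramid over an $n$-gon requires volume $\Omega(n^3)$ and a grid of side $\Omega(n^{3/2})$. To our knowledge, this planar argument has remained the best lower bound on $f$; see~\cite{ds,is}.

\myparagraph{Motivation and Contribution.} The grid size measures both the space needed to store a polytope and the resolution of its drawings. It is therefore natural to ask whether convexity in space costs more than convexity of the individual faces. We show that it does, and we answer the quadratic grid question in the negative.

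\begin{itemize}[label=--]
\item We define a family of graphs, the towers, and prove that every grid realization of an $n$-vertex tower has volume $\Omega(n^6)$ (Section~\ref{se:basic}). This already gives $f(n)=\Omega(n^2)$.
\item We prove that $f(n)=\Omega(n^{2+\delta})$ for an absolute constant $\delta>0$ (Section~\ref{se:grid}). The constant is effective but small, and we do not compute it.
\end{itemize}
We do not decide whether $f$ is bounded by a polynomial. Section~\ref{se:background} fixes the notation, and Section~\ref{se:conclusions} lists some remaining questions.

\myparagraph{Methodological tools and strategy.} Our argument loosely resembles one that Angelini et al.~\cite{greedy} used for greedy rectilinear drawings. They describe a drawing by two linear orders, one for each coordinate, and by the gaps between consecutive elements. To bound the area from below, they design an instance in which the orders are essentially forced, so that only inequalities between gaps remain.

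Forced orders also arise in polytopes. In a tower, a chain of $3$-cuts forces an order on the vertices of every realization, and a chain of dual $3$-cuts forces an order on the faces. Along either order the gaps have a bounded sum, so most of them are small. The two orders are coupled by integrality. Short and nearly parallel edges give a face a short integer normal, whereas nearly parallel faces need long integer normals. This conflict yields the volume bound (Theorem~\ref{th:volume}).

Passing the exponent~$2$ takes a further step. On a nearly quadratic grid, the local shape of a tower is described by rational numbers with small numerators and denominators. Two such numbers that are very close are equal. This turns approximate relations into exact ones, and we show that the exact relations can hold in only a few places (Theorem~\ref{th:grid}).

The averaging in Lemma~\ref{le:chain} is the classical one for lattice polygons~\cite{andrews,jarnik}, and Lemma~\ref{le:cut} follows Balinski's connectivity argument~\cite{balinski}. The principle that nearly extremal lattice configurations obey exact algebraic relations goes back to work on lattice points on curves~\cite{bp,sd}.

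\section{Background}\label{se:background}

\myparagraph{Convexity.} We use the following standard facts; see, e.g.,~\cite{schneider,ziegler}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:indep} Three distinct extreme rays of a pointed convex cone in $\R^3$ are linearly independent. In particular, so are the normals of three faces through a common vertex of a polytope. No three edges of a convex polygon lie on concurrent lines.
\item\label{f:sphere} A pointed polyhedral cone meets the unit sphere in a convex spherical polygon. Its side lengths sum to at most $2\pi$, and so do its exterior angles. Three consecutive vertices have determinant $\pm\sin\alpha\sin\beta\sin\theta$, where $\alpha,\beta$ are the two sides and $\theta$ is the exterior angle between them.
\item\label{f:ball} Let $P$ be a polytope in a ball of radius $L$. The sum, over the edges of $P$, of the length times the exterior dihedral angle is at most $8\pi L$. Also, $P$ contains a ball of radius $\vol(P)/(4\pi L^2)$.
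\item\label{f:john} (John's theorem.) Every convex body in $\R^3$ has an affine image that lies in a unit ball and contains a ball of radius $1/3$. If the body is symmetric about the origin, the map can be taken linear and the balls centered at the origin.
\end{enumerate}

\myparagraph{Towers.} The \emph{tower} $G_k$ has vertices $a_0,\dots,a_{15k}$, $b_0,\dots,b_{15k}$, and an \emph{apex} $w$. Its edges are those of the paths $a_0\cdots a_{15k}$ and $b_0\cdots b_{15k}$, the \emph{rungs} $a_ib_i$, the edges $wa_i$ with $5\mid i$, and the edges $wb_i$ with $15\mid i$. Thus $G_k$ is a ladder whose four corners, among other vertices, are joined to $w$. It is planar and $3$-connected, and it has $30k+3$ vertices. Its faces are:
\begin{itemize}[label=--]
\item the \emph{upper faces} $wa_{5j}\cdots a_{5j+5}$ and the \emph{lower faces} $wb_{15j}\cdots b_{15j+15}$;
\item the \emph{side faces} $a_ia_{i+1}b_{i+1}b_i$;
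\item the two \emph{end triangles} $wa_0b_0$ and $wa_{15k}b_{15k}$.
\end{itemize}
For $1\le s\le k$, \emph{storey} $s$ consists of the indices $15(s-1)\le i<15s$. It comprises one lower face, three upper faces, and fifteen side faces. Throughout, $k$ is a power of $3$.

In a realization we identify vertices with points and put $e_i=a_{i+1}-a_i$ and $e'_i=b_{i+1}-b_i$. We write $\nu_i$ for the outer unit normal of the upper face containing $e_i$, and $\nu'_i$ for that of the lower face containing $e'_i$. The outer unit normal of the side face containing both is $\xi_i$.

\myparagraph{Estimates.} Our estimates depend on a parameter $0<\rho\le 1/2$. We write $X\lesssim Y$, or $X=\tO(Y)$, if $|X|\le\rho^{-C}Y$ for an absolute constant $C$. We write $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim|X|$.

\section{Basic Properties of Tower Realizations}\label{se:basic}

In this section we show that the order of the storeys is forced in every realization, we bound the gaps along this order, and we derive the volume bound. We begin with two general lemmas.

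\begin{lemma}\label{le:cut}
Suppose that removing three vertices $x,y,z$ disconnects the graph of a polytope $P\subset\R^3$, and let $H$ be the plane through them. Then there are exactly two components, they lie strictly on opposite sides of $H$, and $P\cap H$ is the triangle $xyz$.
\end{lemma}
\begin{proof}
Let $h$ be a non-zero affine function vanishing on $H$. Every vertex that does not maximize $h$ over $P$ has a neighbor with a larger value. Hence the vertices with $h>0$ induce a connected subgraph, and likewise those with $h<0$. If one of the two sets were empty, each vertex on $H$ would have a neighbor in the other, and the removal would not disconnect the graph. So both are non-empty, and each vertex on $H$ has a neighbor in both. A fourth vertex on $H$, or an edge crossing $H$, would connect the two sets. The statement follows.
\end{proof}

\begin{lemma}\label{le:chain}
Let $K\subset\R^3$ be a convex body that is symmetric about the origin. If $K$ contains $r\ge3$ integer vectors spanning distinct extreme rays of a pointed convex cone, then $r=O(\vol(K)^{1/3})$.
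\end{lemma}
\begin{proof}
Let $A$ be the linear map given by~\ref{f:john}, so that $|\det A|=\Omega(1/\vol(K))$. The images of the $r$ vectors have length at most $1$, and their directions are the vertices of a convex spherical $r$-gon. By~\ref{f:sphere} and the inequality of arithmetic and geometric means, some three consecutive images have determinant at most $(2\pi/r)^3$ in absolute value. By~\ref{f:indep}, this determinant is a non-zero integer multiple of $\det A$.
\end{proof}

\subsection{Gaps along the forced order}

Let $P$ be a realization of $G_k$, with $k\ge3$. For $0<i<15k$, the set $\{w,a_i,b_i\}$ is a cut. By Lemma~\ref{le:cut}, its plane separates the vertices of smaller index from those of larger index. In particular, the planes for $i=5k$ and $i=10k$ cut off two realizations $P^-$ and $P^+$ of $G_{k/3}$. We call them the \emph{outer thirds} of $P$. We say that $P$ is \emph{$(L,\rho)$-fat} if it lies in a ball of radius $L$ and each outer third contains a ball of radius $\rho L$.

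\begin{property}\label{pr:section}
Let $P$ be $(L,\rho)$-fat and let $5k\le i\le10k$. If a face contains two of the vertices $w,a_i,b_i$, then the third one has distance at least $\rho L$ from its plane. Consequently, $|b_i-a_i|\ge\rho L$, $|\nu_i\times\xi_i|\ge\rho/2$, and $|\nu'_i\times\xi_i|\ge\rho/2$.
\end{property}
\begin{proof}
The segment joining the centers of the two balls meets the triangle $wa_ib_i$ in a point $o$. By convexity, the ball of radius $\rho L$ around $o$ lies in $P$. The distance from the plane of a face is an affine function on $P$, and it is at least $\rho L$ at $o$. This gives the first claim and the bound on $|b_i-a_i|$.

The point $b_i$ lies in the side face, within distance $2L$ of the line of $e_i$, and at distance at least $\rho L$ from the plane of the upper face. Hence $|\nu_i\times\xi_i|\ge\rho/2$. The last bound is symmetric.
\end{proof}

\begin{lemma}\label{le:regular}
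Let $P$ be an $(L,\rho)$-fat realization of $G_k$, with $k\ge81$. There are at least $k/4$ storeys $s$, called \emph{regular}, such that the storeys $s-1,s,s+1$ have all their indices in $[5k,10k)$ and satisfy the following, for all their indices $i,j$:
\begin{enumerate}[label=(\roman*)]
\item\label{r:len} $|e_i|,\,|e'_i|\lesssim L/k$;
\item\label{r:normal} $|\nu_i-\nu_j|,\,|\nu'_i-\nu'_j|,\,|\xi_i-\xi_j|\lesssim1/k$;
\item\label{r:det} the unit normals of three consecutive upper faces, or of the three lower faces, have determinant $\tO(k^{-3})$;
\item\label{r:angle} the angle between $e_i$ and $e_j$ is $\tO(1/k)$, and so is the angle between $e'_i$ and $e'_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the $k/3$ storeys with indices in $[5k,10k)$. The unit normals of the faces through $w$ are the vertices of a convex spherical polygon. Define the \emph{load} of a storey as the sum of:
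\begin{itemize}[label=--]
\item the numbers $|e_i|/L$ and $|e'_i|/L$, and the exterior dihedral angles at the rungs $a_ib_i$, over its indices $i$;
\item the exterior angles and the incident sides of the spherical polygon at its four faces through $w$.
\end{itemize}
By Property~\ref{pr:section}, the rungs have length at least $\rho L$, and the exterior dihedral angles at $e_i$ and $e'_i$ are at least $\rho/2$. So~\ref{f:sphere} and~\ref{f:ball} bound the total load by $\tO(1)$.

Call a storey heavy if its load exceeds $100/k$ times the total. At most $k/100$ storeys are heavy. Hence, for at least $k/3-2-3k/100\ge k/4$ values of $s$, the storeys $s-1,s,s+1$ are all in the range and none of them is heavy. These satisfy \ref{r:len}--\ref{r:det}. Finally, $e_i$ has the direction of $\pm\nu_i\times\xi_i$, with the same sign for all $i$, and similarly for $e'_i$. Thus~\ref{r:angle} follows from~\ref{r:normal} and Property~\ref{pr:section}.
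\end{proof}

\subsection{Volume requirements}

\begin{theorem}\label{th:volume}
There is a constant $c>0$ such that every grid realization of $G_k$ has volume at least $ck^6$.
\end{theorem}
\begin{proof}
We use induction on $k$. Every grid realization has volume at least $1/6$, which settles $k\le27$. Let $P$ be a grid realization of $G_k$, with $k\ge81$. If an outer third has volume at most $\vol(P)/3^6$, then $\vol(P)\ge3^6c(k/3)^6=ck^6$ by induction.

Otherwise, let $P'$ be the affine image of $P$ given by~\ref{f:john}, and let $A$ be the linear part of the map. By~\ref{f:ball}, $P'$ is $(1,\rho)$-fat for an absolute constant $\rho$. Take a regular storey of $P'$. For each of its three upper faces, form the cross product of two consecutive edges $e_i,e_{i+1}$ of that face. By~\ref{r:len} and~\ref{r:angle}, these three vectors have length $O(k^{-3})$. By~\ref{r:det}, their determinant is $O(k^{-12})$, and by~\ref{f:indep} it is not zero.

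Since $Ax\times Ay=(\det A)A^{-\top}(x\times y)$, this determinant is an integer multiple of $(\det A)^2$. Hence $|\det A|=O(k^{-6})$ and $\vol(P)=\vol(P')/|\det A|\ge c_1k^6$, where $c_1>0$ does not depend on $c$. It suffices to choose $c\le c_1$.
\end{proof}

\section{Grid Requirements of Towers}\label{se:grid}

By Theorem~\ref{th:volume}, the tower $G_k$ needs a grid of side $\Omega(k^2)$. We now show that this bound cannot be attained.

\begin{theorem}\label{th:grid}
There is a constant $\delta>0$ such that, for every sufficiently large power $k$ of $3$, no grid realization of $G_k$ lies in a cube of side $k^{2+\delta}$.
\end{theorem}

The proof takes three subsections. Section~\ref{sse:good} finds many storeys in which all lengths have a known order of magnitude. Section~\ref{sse:exact} derives exact relations in such storeys, and Section~\ref{sse:count} shows that only a few storeys can satisfy them.

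Suppose, for a contradiction, that a grid realization $P$ of $G_k$ lies in a cube of side $L=k^{2+\delta}$. By Theorem~\ref{th:volume} and~\ref{f:ball} applied to the outer thirds, $P$ is $(L,\rho)$-fat with $\rho=c'k^{-3\delta}$, for an absolute constant $0<c'\le1/2$. In particular, $L\approx k^2$. The proof uses finitely many estimates, and their exponents $C$ do not depend on $\delta$ or $k$. We take $\delta$ so small, and $k$ so large, that $\rho^{-C}<k^{1/10}$ for all these exponents.

A rational number is \emph{small} if its numerator and denominator are $\tO(1)$. A bounded number of arithmetic operations on small numbers produces a small number. The choice of $\delta$ gives the following.

\begin{property}\label{pr:small}
A small rational number that is $\tO(1/k)$ is zero.
\end{property}

\subsection{Good storeys}\label{sse:good}

The \emph{integer normal} of a face is its primitive integer outer normal.

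\begin{lemma}\label{le:tight}
In a regular storey, the integer normals of the upper and lower faces, as well as the edges $e_i$ and $e'_i$, have length $\approx k$. If $e_i\ne e_j$ belong to an upper face of the storey with integer normal $N$, then $e_i\times e_j=A_{ij}N$ for a small non-zero integer $A_{ij}$. The same holds for the edges $e'_i$ of the lower face.
\end{lemma}
\begin{proof}
Consider an upper face of the storey or of a neighboring one. By~\ref{r:angle}, its edges $e_i$ turn by less than $\pi$ in total, so no two of them are parallel. Thus $e_i\times e_j$ is a non-zero integer multiple of $N$, and \ref{r:len} and~\ref{r:angle} give
\[
|N|\le|e_i\times e_j|\lesssim|e_i||e_j|/k\lesssim k.
\]
The same holds for lower faces. For the integer normals of the three upper faces of the storey, or of the three lower faces around it, \ref{f:indep} and~\ref{r:det} give
\[
1\le|\det(N_1,N_2,N_3)|\lesssim|N_1||N_2||N_3|/k^3.
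\]
Hence all of them have length $\approx k$. The first chain of inequalities now yields $|e_i|\approx k$ and $A_{ij}\lesssim1$.
\end{proof}

We also need the two paths of the ladder to be far from parallel. This is where the forced order of the faces enters.

\begin{lemma}\label{le:good}
At least $k/8$ regular storeys satisfy $\det(\nu_i,\nu'_i,\xi_i)\approx1$ for all their indices $i$. We call them \emph{good}.
\end{lemma}
\begin{proof}
Let $\eta>0$. Call a regular storey \emph{flat} if $|\det(\nu_i,\nu'_i,\xi_i)|\le\eta$ for its first index $i$. We bound the number of flat storeys.

Scale $P$ by $1/L$, and move the origin to the center of a ball of radius $\rho$ in $P$. The polar polytope $P^*$ contains the ball of radius $1/2$ around the origin. Its vertices correspond to the faces of $P$, point along their outer normals, and have norms between $1/2$ and $1/\rho$.

Let $s$ be a flat storey with first index $i$. Let $q,q',q''$ be the vertices of $P^*$ with directions $\nu_i,\nu'_i,\xi_i$. They form a cut in the graph of $P^*$, separating the faces that come earlier in the tower from those that come later. By Lemma~\ref{le:cut}, there is an affine function $h_s$ with unit gradient that vanishes at $q,q',q''$, is negative at the earlier faces, and is positive at the later ones.

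Property~\ref{pr:section} gives $q\cdot w=q'\cdot w=q\cdot a_i=1$, whereas $q''\cdot w$ and $q'\cdot a_i$ are at most $1-\rho/2$. As $|w|,|a_i|\le2$, we get $|q-q'|\ge\rho/4$, and $q''$ has distance at least $\rho/4$ from the line $qq'$. Since $|\det(q,q',q'')|\le\eta\rho^{-3}$, it follows that $|h_s(0)|\le\eta':=16\eta\rho^{-5}$.

Now let $s<t$ be the first and the last flat storey. By Lemma~\ref{le:cut}, the set $P^*\cap\{h_s\le0\}$ is the convex hull of vertices of $P^*$, all of which satisfy $h_t<0$. This forces $|\nabla h_t-\nabla h_s|\le4\eta'$. Indeed, otherwise the point at distance $1/2$ from the origin in direction $\nabla h_t-\nabla h_s$ would satisfy $h_s<0<h_t$.

Consider an upper face of a storey strictly between $s$ and $t$, with polar vertex $x$ and unit normal $\nu$. Then
\[
0\le h_s(x)\le h_s(x)-h_t(x)\le2\eta'+4\eta'|x|,
\]
and so $|\nabla h_s\cdot\nu|\le10\eta'$. By Lemma~\ref{le:tight}, the integer normals of the upper faces of the flat storeys between $s$ and $t$ therefore lie in a symmetric convex body of volume $\tO(\eta k^3)$. They span extreme rays of the normal cone at $w$. By Lemma~\ref{le:chain}, there are at most $4+\tO(\eta^{1/3}k)$ flat storeys.

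For $\eta=\rho^{C_1}$, with $C_1$ a large absolute constant, this is at most $k/8$. In each remaining regular storey, the determinant varies by $\tO(1/k)$, by~\ref{r:normal}.
\end{proof}

\subsection{Exact relations in a good storey}\label{sse:exact}

Fix a good storey and one of its upper faces. Let $N$ be the integer normal of this face and $N'$ that of the lower face, and put $\Pi=N^\perp$ and $\Pi'=N'^\perp$. In this subsection, we renumber the indices so that the upper face contains $e_1,\dots,e_5$. We write $e_i\times e_j=A_{ij}N$ and $e'_i\times e'_j=A'_{ij}N'$, and we set
\[
x_i=N'\cdot e_i,\qquad x'_i=N\cdot e'_i,\qquad u=b_1-a_1 .
\]
Recall that $e_i$ is parallel to $\nu_i\times\xi_i$ and $e'_i$ to $\nu'_i\times\xi_i$. Lemmas~\ref{le:tight} and~\ref{le:good} and Property~\ref{pr:section} thus give
\begin{equation}\label{eq:sizes}
x_i\approx k^2,\qquad x'_i\approx k^2,\qquad N\cdot u\approx k^3,\qquad N'\cdot u\approx k^3 .
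\end{equation}

A vector of $\Pi$ or $\Pi'$ is \emph{small} if its coordinates in the basis $e_1,e_2$ or $e'_1,e'_2$ are small rational numbers. Small linear maps and small forms are defined through their coefficients in these bases. By Lemma~\ref{le:tight}, all edges $e_i$ of the upper face and all fifteen edges $e'_i$ of the lower face are small. Note that a small vector has Euclidean length $\tO(k)$.

The first relation says that the edge directions in the two faces are exactly projectively equivalent.

\begin{lemma}\label{le:cross}
There are small non-zero rationals $\kappa,g_1,\dots,g_5$, a small linear bijection $M\colon\Pi\to\Pi'$, and a real number $t\approx1$ with the following properties, where $\ell(z)=N'\cdot z$ and $\ell'(z)=N\cdot Mz$ for $z\in\Pi$:
\begin{enumerate}[label=(\alph*)]
\item\label{c:M} $e'_i=g_iMe_i$ for $i=1,\dots,5$;
\item\label{c:l} $\ell'(z)=t\,\ell(z)+\tO(k)$ for every small $z\in\Pi$;
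\item\label{c:N} $N\cdot u=(t^2/\kappa)\,N'\cdot u+\tO(k^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\ne j$, let $p$ be the intersection of the lines of the edges $e_i$ and $e_j$, and let $p'$ be that of the lines of $e'_i$ and $e'_j$. We have $p=a_i+\tau e_i$, where $\tau A_{ij}N=(a_j-a_i)\times e_j$. So $\tau$ is small and $|p-a_1|\lesssim k$. Likewise $|p'-b_1|\lesssim k$. Thus $r=p'-p$ satisfies $|r-u|\lesssim k$.

Both $p$ and $p'$ lie in the plane of the $i$-th side face. Its direction is spanned by $e_i$ and $e'_i$, which are independent because $x_i\ne0$. Hence
\[
r=\frac{N'\cdot r}{x_i}\,e_i+\frac{N\cdot r}{x'_i}\,e'_i ,
\]
and the same holds for $j$. Subtract the two expressions, and use $x_je_i-x_ie_j=A_{ij}\,N'\times N$ and $x'_je'_i-x'_ie'_j=A'_{ij}\,N\times N'$. With $\gamma_i=x'_i/x_i$ and~\eqref{eq:sizes}, we obtain
\begin{equation}\label{eq:omega}
\omega_{ij}:=\frac{A'_{ij}}{A_{ij}}=\gamma_i\gamma_j\,\frac{N'\cdot r}{N\cdot r}=\gamma_i\gamma_j\,\frac{N'\cdot u}{N\cdot u}\,\bigl(1+\tO(1/k)\bigr).
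\end{equation}

For distinct $h,i,j,m$, the small rational number $\omega_{hi}\omega_{jm}/(\omega_{hj}\omega_{im})$ is therefore $1+\tO(1/k)$. By Property~\ref{pr:small}, it equals $1$. So $\omega_{im}/\omega_{jm}$ does not depend on $m\notin\{i,j\}$. Put $g_1=1$ and $g_i=\omega_{im}/\omega_{1m}$ for $i>1$. Then $\omega_{ij}=\kappa g_ig_j$ for a small rational $\kappa$ and all $i\ne j$.

Define $M$ by $Me_1=e'_1/g_1$ and $Me_2=e'_2/g_2$. The vectors $e'_i/g_i$ have pairwise cross products $\kappa A_{ij}N'$. Hence they satisfy the same linear relations as the $e_i$, which proves~\ref{c:M}.

By~\eqref{eq:omega}, every product $(\gamma_i/g_i)(\gamma_j/g_j)$ with $i\ne j$ equals $\kappa\,(N\cdot u)/(N'\cdot u)$ up to a factor $1+\tO(1/k)$. With $t=\gamma_1\approx1$, it follows that $\gamma_i/g_i=t(1+\tO(1/k))$ for all $i$, and that~\ref{c:N} holds. Finally, $\ell'(e_i)=(\gamma_i/g_i)x_i=t\,\ell(e_i)+\tO(k)$, which gives~\ref{c:l}.
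\end{proof}

The second relation comes from the planarity of the side faces. Call the upper face \emph{exceptional} if $\Pi$ contains a non-zero integer vector of length $\tO(1)$, the implicit exponent being the one that the next proof provides.

\begin{lemma}\label{le:dichotomy}
If the upper face is not exceptional, then $\ell'=\ell\circ S$ for a small linear map $S\colon\Pi\to\Pi$.
\end{lemma}
\begin{proof}
We first note:
\begin{equation}\label{eq:exc}
\text{if some small $z\in\Pi\setminus\{0\}$ has $\ell(z)\lesssim k$, then the face is exceptional.}
\end{equation}
Indeed, by~\ref{r:angle}, the component of $z$ orthogonal to $e_1$ has length $\tO(1)$. So the component $z_0$ parallel to $e_1$ satisfies $N'\cdot z_0\lesssim k$. As $N'\cdot e_1\approx k^2$ and $|e_1|\approx k$, we get $|z_0|\lesssim1$. It remains to multiply $z$ by the denominators of its two coordinates.

Define small rationals $c_i$ and $\tilde c_i$ by
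\[
(a_i-a_1)\times e_i=c_iN,\qquad(b_i-b_1)\times Me_i=\tilde c_iN'.
\]
The $i$-th side face is planar, so $\det(b_i-a_i,e_i,Me_i)=0$. Substituting $b_i-a_i=u+(b_i-b_1)-(a_i-a_1)$ gives
\begin{equation}\label{eq:planar}
c_i\,\ell'(e_i)+\tilde c_i\,\ell(e_i)=q(e_i)\quad(i=1,\dots,5),\qquad\text{where } q(z)=\det(u,z,Mz).
\end{equation}

Call a sequence $(y_1,\dots,y_5)$ \emph{linear} (\emph{quadratic}) if $y_i=\varphi(e_i)$ for a linear (quadratic) form $\varphi$ on $\Pi$. We use three observations.
\begin{enumerate}[label=(O\arabic*)]
\item\label{o:vanish} A form of degree at most $4$ that vanishes at $e_1,\dots,e_5$ is zero, since these vectors are pairwise non-parallel.
\item\label{o:linear} If $(y_i\varphi(e_i))$ is quadratic for every linear form $\varphi$, then $(y_i)$ is linear. To see this, let $\psi_1,\psi_2$ be the quadratic forms obtained for a basis $\varphi_1,\varphi_2$. By~\ref{o:vanish}, $\psi_1\varphi_2=\psi_2\varphi_1$. Hence $\psi_1=\varphi_0\varphi_1$ and $\psi_2=\varphi_0\varphi_2$ for a linear form $\varphi_0$, and $y_i=\varphi_0(e_i)$.
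\item\label{o:concurrent} Neither $(c_i)$ nor $(\tilde c_i)$ agrees with a linear sequence at three indices. Otherwise three edges of a face would lie on concurrent lines, contrary to~\ref{f:indep}.
\end{enumerate}

Let $W\subset\Q^5$ consist of the vectors orthogonal to all quadratic sequences. It has dimension $2$ and a basis with small entries, and a sequence is quadratic exactly if it is orthogonal to $W$. For $\mu\in W$, put
\[
v_\mu=\sum_i\mu_ic_ie_i,\qquad\tilde v_\mu=\sum_i\mu_i\tilde c_ie_i.
\]
Since $q$ is a quadratic form, \eqref{eq:planar} gives
\begin{equation}\label{eq:pair}
\ell'(v_\mu)+\ell(\tilde v_\mu)=0\qquad\text{for all }\mu\in W.
\end{equation}
There are two cases.

\medskip\noindent\textbf{Case 1.} The map $\mu\mapsto v_\mu$ is injective. Then $Sv_\mu=-\tilde v_\mu$ defines a small linear map on $\Pi$, and $\ell'=\ell\circ S$ by~\eqref{eq:pair}.

\medskip\noindent\textbf{Case 2.} There is a basis $\mu^0,\mu^1$ of $W$, with small entries, such that $v_{\mu^0}=0$. By~\eqref{eq:pair} and~\eqref{eq:exc}, also $\tilde v_{\mu^0}=0$. Put $v=v_{\mu^1}$ and $\tilde v=\tilde v_{\mu^1}$. For a linear form $\varphi$, the sequence $(c_i\varphi(e_i))$ is quadratic exactly if $\varphi(v)=0$. Hence $v\ne0$ by~\ref{o:linear} and~\ref{o:concurrent}, and likewise $\tilde v\ne0$.

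Define linear forms on $\Pi$ by $v\times z=\phi(z)N$ and $\tilde v\times z=\tilde\phi(z)N$. There are small quadratic forms $Q,\tilde Q$ with
\[
c_i\phi(e_i)=Q(e_i),\qquad\tilde c_i\tilde\phi(e_i)=\tilde Q(e_i).
\]
We have $Q(v)\ne0$. Otherwise $\phi$ would divide $Q$, and $(c_i)$ would agree with a linear sequence at four indices.

We claim that $\tilde v$ is parallel to $v$. Choose linear forms with $\varphi(v)=\tilde\varphi(\tilde v)=1$. The sequence $(c_i\varphi(e_i)-\tilde c_i\tilde\varphi(e_i))$ is orthogonal to $W$, so it is given by a quadratic form $Q_1$. By~\ref{o:vanish},
\[
Q\,\varphi\,\tilde\phi-\tilde Q\,\tilde\varphi\,\phi=Q_1\,\phi\,\tilde\phi .
\]
Evaluating at $v$ gives $\tilde\phi(v)=0$. Thus $\tilde v=\alpha v$ for a small rational $\alpha$.

Now $\tilde v_\mu=\alpha v_\mu$ for all $\mu\in W$. By~\ref{o:linear}, $\tilde c_i-\alpha c_i=\varphi_0(e_i)$ for a linear form $\varphi_0$. By~\eqref{eq:pair}, the form $\ell'+\alpha\ell$ vanishes at $v$, so it equals $\beta\phi$ for a number $\beta$. If $\beta=0$, we take $S=-\alpha\,\mathrm{Id}$.

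Suppose that $\beta\ne0$. By~\eqref{eq:planar} and~\ref{o:vanish}, $q=\beta Q+\varphi_0\ell$. We evaluate this identity at $d=N\times N'$, which lies in $\Pi$ and satisfies $\ell(d)=0$. Every $z\in\Pi$ has $z\times d=\ell(z)N$. Hence
\[
\phi(d)=\ell(v),\qquad d=\frac{\ell(e_1)\,e_2-\ell(e_2)\,e_1}{A_{12}},
\]
and in particular $Q(d)\lesssim k^4$. Moreover $d\times Md=\ell'(d)N'$, and therefore
\[
\beta\,Q(d)=q(d)=(N'\cdot u)\,\ell'(d)=(N'\cdot u)\,\beta\,\ell(v).
\]
By~\eqref{eq:sizes}, $\ell(v)\lesssim k$. By~\eqref{eq:exc} the face is exceptional, contrary to the hypothesis.
\end{proof}

\subsection{Counting the good storeys}\label{sse:count}

The three upper faces of a storey are all tied to the same lower face. We use this to compare their normals.

\begin{lemma}\label{le:short}
Let $N_1,N_2,N_3$ be the integer normals of the upper faces of a good storey, in their order along the tower. If none of these faces is exceptional, there are small integers $p_1,p_2,p_3$ such that $Y=p_1N_1+p_2N_2+p_3N_3$ is non-zero and $|Y|\lesssim1$.
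\end{lemma}
\begin{proof}
Let $M_j,S_j,t_j,\kappa_j$ be given by Lemmas~\ref{le:cross} and~\ref{le:dichotomy} for the $j$-th face. The map $T_j=M_jS_jM_j^{-1}$ on $\Pi'$ is small. For small $z$, Lemma~\ref{le:cross}\ref{c:l} gives
\[
\ell'(S_jz)=t_j\ell(S_jz)+\tO(k)=t_j\ell'(z)+\tO(k),
\]
where $\ell,\ell'$ are the forms of the $j$-th face. In other words, $N_j\cdot T_jz'=t_jN_j\cdot z'+\tO(k)$ for every small $z'\in\Pi'$.

Let $\nu=N_1/|N_1|$. By~\ref{r:normal}, $N_j=|N_j|\nu+\tO(1)$. Let $z_1,z_2$ be the first two edges $e'_i$ of the lower face, and put $\lambda(z')=(\nu\cdot z')/(\nu\cdot z_1)$. Since $\nu\cdot z_1\approx k$ by~\eqref{eq:sizes}, we obtain
\[
\lambda(T_jz')=t_j\lambda(z')+\tO(1/k)\qquad\text{for every small }z'\in\Pi'.
\]
Write $\sigma=\lambda(z_2)\lesssim1$, $T_jz_1=\alpha_jz_1+\beta_jz_2$, and $T_jz_2=\alpha'_jz_1+\beta'_jz_2$. Taking $z'=z_1$ and $z'=z_2$ yields
\[
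t_j=\alpha_j+\beta_j\sigma+\tO(1/k),\qquad\beta_j\sigma^2+(\alpha_j-\beta'_j)\sigma-\alpha'_j=\tO(1/k).
\]
If some $\beta_j$ is non-zero, the second relation expresses $\sigma^2$ as a small rational combination of $1$ and $\sigma$, up to $\tO(1/k)$. If all $\beta_j$ vanish, then $t_j^2=\alpha_j^2+\tO(1/k)$. In either case there are small rationals $y_j,y'_j$ with
\[
t_j^2/\kappa_j=y_j+y'_j\sigma+\tO(1/k)\qquad(j=1,2,3).
\]

The three vectors $(y_j,y'_j)\in\Q^2$ satisfy a non-trivial linear relation with small integer coefficients $p_j$. The resulting vector $Y$ is non-zero by~\ref{f:indep}. Let $u$ be the first rung vector of the storey. The other rung vectors differ from it by $\tO(k)$, so Lemma~\ref{le:cross}\ref{c:N} holds with this $u$ for all three faces. Therefore
\[
Y\cdot u=(N'\cdot u)\sum_jp_jt_j^2/\kappa_j+\tO(k^2)=\tO(k^2).
\]
On the other hand, $Y=\bigl(\sum_jp_j|N_j|\bigr)\nu+\tO(1)$, where $\nu\cdot u\approx k^2$ and $|u|\lesssim k^2$. Hence $\sum_jp_j|N_j|\lesssim1$, and so $|Y|\lesssim1$.
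\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
There are $\tO(1)$ integer vectors of length $\tO(1)$. By~\ref{f:indep}, a non-zero vector is parallel to at most two faces through $w$. Hence only $\tO(1)$ good storeys have an exceptional upper face.

Each other good storey provides a vector $Y$ as in Lemma~\ref{le:short}. For such a storey, consider the integer vector $R=\pm N_1\times N_2$, oriented along the edge at $w$ that its first two upper faces share. By Lemmas~\ref{le:regular} and~\ref{le:tight},
\[
|R|\lesssim k,\qquad|Y\cdot R|=|p_3\det(N_1,N_2,N_3)|\lesssim1.
\]
Fix $Y$. As $|Y|\ge1$, the vectors $R$ of all storeys that provide $Y$ lie in a symmetric convex body of volume $\tO(k^2)$. They span distinct extreme rays of the cone of $P$ at $w$. By Lemma~\ref{le:chain}, there are $\tO(k^{2/3})$ of them.

Since there are $\tO(1)$ choices for $Y$, the number of good storeys is $\tO(k^{2/3})$. This contradicts Lemma~\ref{le:good}.
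\end{proof}

\begin{corollary}\label{co:main}
There is a constant $\delta>0$ such that $f(n)=\Omega(n^{2+\delta})$. In particular, the quadratic grid question has a negative answer.
\end{corollary}
\begin{proof}
For large $n$, let $k$ be the largest power of $3$ with $30k+3\le n$. Starting from an end triangle of $G_k$, repeatedly insert a vertex of degree three into a triangular face inside it, until there are $n$ vertices. The result is planar and $3$-connected. By Lemma~\ref{le:cut}, each of its grid realizations contains a grid realization of $G_k$. Hence $f(n)>k^{2+\delta}$ by Theorem~\ref{th:grid}, and $k=\Omega(n)$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We showed that some $n$-vertex polytopes require volume $\Omega(n^6)$ and a grid of side $\Omega(n^{2+\delta})$. The following questions remain.
\begin{enumerate}
\item What is the exact grid requirement of towers? Our value of $\delta$ is limited by repeated arithmetic on small rationals, and we have no reason to think that it is close to the truth.
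\item The proof of Theorem~\ref{th:grid} relies on the planarity of the quadrilateral side faces. Does a superquadratic bound hold for simplicial polytopes?
\item The apex of a tower has linear degree. Do polytopes of bounded vertex degree, or simple polytopes, also need superquadratic grids?
\item Is there a constant $C$ with $f(n)=O(n^C)$? By Corollary~\ref{co:main}, any such constant exceeds $2$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{az} D.~M. Acketa and J.~D. \v{Z}uni\'c. On the maximal number of edges of convex digital polygons included into an $m\times m$-grid. \emph{J. Combin. Theory Ser. A}, 69, 1995.
\bibitem{andrews} G.~E. Andrews. A lower bound for the volume of strictly convex bodies with many boundary lattice points. \emph{Trans. Amer. Math. Soc.}, 106, 1963.
\bibitem{greedy} P.~Angelini, M.~A. Bekos, W.~Didimo, L.~Grilli, P.~Kindermann, T.~Mchedlidze, R.~Prutkin, A.~Symvonis, and A.~Tappini. Greedy rectilinear drawings. arXiv:1808.09063, 2018.
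\bibitem{balinski} M.~L. Balinski. On the graph structure of convex polyhedra in $n$-space. \emph{Pacific J. Math.}, 11, 1961.
\bibitem{bp} E.~Bombieri and J.~Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.}, 59, 1989.
\bibitem{bs} K.~Buchin and A.~Schulz. On the number of spanning trees a planar graph can have. In \emph{Proc. ESA}, 2010.
\bibitem{ds} E.~D. Demaine and A.~Schulz. Embedding stacked polytopes on a polynomial-size grid. arXiv:1403.7980; preliminary version in \emph{Proc. SODA}, 2011.
\bibitem{is} A.~Igamberdiev and A.~Schulz. A duality transform for constructing small grid embeddings of 3d polytopes. arXiv:1402.1660.
\bibitem{jarnik} V.~Jarn\'{\i}k. \"Uber die Gitterpunkte auf konvexen Kurven. \emph{Math. Z.}, 24, 1926.
\bibitem{os} S.~Onn and B.~Sturmfels. A quantitative Steinitz' theorem. \emph{Beitr\"age Algebra Geom.}, 35, 1994.
\bibitem{pw} I.~Pak and S.~Wilson. A quantitative Steinitz theorem for plane triangulations. arXiv:1311.0558.
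\bibitem{rrs} A.~Rib\'o Mor, G.~Rote, and A.~Schulz. Small grid embeddings of 3-polytopes. \emph{Discrete Comput. Geom.}, 45, 2011.
\bibitem{rg} J.~Richter-Gebert. \emph{Realization Spaces of Polytopes}. Lecture Notes in Math. 1643, Springer, 1996.
\bibitem{schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, 2nd edition, 2014.
\bibitem{steinitz} E.~Steinitz. Polyeder und Raumeinteilungen. In \emph{Encyklop\"adie der mathematischen Wissenschaften}, volume~3, 1922.
\bibitem{sd} H.~P.~F. Swinnerton-Dyer. The number of lattice points on a convex curve. \emph{J. Number Theory}, 6, 1974.
\bibitem{ziegler} G.~M. Ziegler. \emph{Lectures on Polytopes}. Graduate Texts in Math. 152, Springer, 1995.
\end{thebibliography}

\end{document}
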